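\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
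\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\CE}{\mathbf{CE}}
\newcommand{\Coh}{\mathbf{Coh}}
\newcommand{\Fl}{\mathbf{Fl}}
\newcommand{\sExt}{\mathscr{E}xt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Equations of Common Eigenvector Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a criterion of Shemesh, two complex $n\times n$ matrices $A$ and $B$ have a common eigenvector exactly when the commutators $[A^i,B^j]$ have a nonzero common kernel vector.
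We prove, for every $n$, that the resulting determinantal equations generate the prime ideal of the variety of such pairs, and that this nonnormal variety is seminormal.
More generally, in a locally complete family of torsion-free sheaves on a smooth surface, the sheaves that are not locally free are cut out by a radical Fitting ideal.
This also gives the ideal of the boundary of the instanton moduli space in the space of framed sheaves on $\bP^2$.
\end{abstract}
\maketitle

\section{Introduction}
When do two matrices share an eigenvector?
For $n\geq 2$, the pairs that do form an irreducible variety
\[
\CE(n)=\{(A,B)\in\gl_n\times\gl_n \mid \exists\,\ell\in\bP^{n-1},\ A\ell\subseteq\ell,\ B\ell\subseteq\ell\}
\]
of codimension $n-1$, which we call the common eigenvector variety.
In 1984, Shemesh \cite{She} showed that $(A,B)\in\CE(n)$ if and only if the $n(n-1)^2\times n$ matrix
\[
\Sigma(A,B)=\begin{bmatrix}[A,B]\\ \vdots\\ [A^i,B^j]\\ \vdots\\ [A^{n-1},B^{n-1}]\end{bmatrix},
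\qquad 1\leq i,j\leq n-1,
\]
has rank less than $n$.
For $n=2$ this is the single equation $\det[A,B]=0$.
For general $n$ the criterion describes $\CE(n)$ as a set, and to our knowledge the ideal of $\CE(n)$ had not been determined.
Our goal is to determine it.

\begin{theorem}[Theorem~\ref{t:main}]
The $n\times n$ minors of $\Sigma(A,B)$ generate the prime ideal of $\CE(n)$.
Moreover, $\CE(n)$ is seminormal.
\end{theorem}

The cokernel of $\left[\begin{smallmatrix}A-x\\B-y\end{smallmatrix}\right]$ is a torsion-free sheaf on the $(x,y)$-plane, and it fails to be locally free exactly when $(A,B)\in\CE(n)$.
We deduce the theorem above from a statement about general families of sheaves.

\begin{theorem}[Theorem~\ref{t:family}]
Let $\sE$ be a flat family of torsion-free sheaves on a smooth surface $X$, parametrized by a smooth variety $\Lambda$.
Suppose that $\sM=\sExt^1(\sE,\sO)$ has support finite over $\Lambda$, and that the Kodaira--Spencer map
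\[
T_\lambda\Lambda\to\rH^0(X,\sExt^1(\sE_\lambda,\sE_\lambda))
\]
is surjective for every $\lambda$.
Then the zeroth Fitting ideal of $\sM$ over $\sO_\Lambda$ is the radical ideal of the locus where $\sE_\lambda$ is not locally free.
This locus is seminormal.
\end{theorem}

Corollary~\ref{c:adhm} gives a second application, to framed sheaves on $\bP^2$.

The variety $\CE(n)$ is the birational image of a vector bundle on $\bP^{n-1}$, so the geometric method \cite[Chapter~5]{Wey} applies to its normalization.
However, $\CE(n)$ is not normal at pairs with exactly two common eigenlines.
To recover its ideal, we have to account for pairs with two, three, or more common eigenvectors, and for all the ways in which these can collide.

\medskip

We now sketch the proof.
The local model for both theorems is the variety $Y_k$ of pairs $(Z,u)$, where $Z\subseteq\bA^2$ has length $k$ and $u$ is a tuple of elements of the dualizing module $\omega_Z$ that does not generate it.
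Its ideal is graded by the degree in $u$.
We realize this ideal as $\sH^0$ of a complex whose $j$-th term comes from the locus where $u$ lies in a submodule of colength $j$.
The complex has two properties.
\begin{itemize}
\item It is acyclic in degrees less than $k$. For reduced $Z$ this is inclusion--exclusion.
\item It has regularity at most $k$. This follows from Brian\c con's bound on the dimension of punctual Hilbert schemes.
\end{itemize}
Together these force the ideal to be generated in degree $k$, and Haiman's theorem \cite{Hai} identifies the generators.
The construction of the complex uses Ginzburg's theorem on the isospectral commuting variety \cite{Gin}.

\medskip

The closest earlier work concerns one matrix.
Ottaviani and Sturmfels \cite{OS} studied the Kalman variety of matrices with an eigenvector in a fixed subspace.
Sam \cite{Sam} conjectured, and Huang \cite{Hua} proved, that its coordinate ring is resolved by the normalizations of smaller Kalman varieties, and this determines its equations.
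Our complex is an analogue of their exact sequence with $\bC[x]$ replaced by $\bC[x,y]$.
Also in one variable, Conner, Micha{\l}ek, Schindler, and Szendr\H{o}i \cite{CMSS} showed that the ideal of tuples of polynomials with a common root is generated by minors.

The flag correspondences that we use are those of the Hall algebra of the plane; see Schiffmann--Vasserot \cite{SV} and Porta--Sala \cite{PS}.
The weight argument in Proposition~\ref{p:diagram} is familiar from derived categories of GIT quotients \cite{HL}.
The dimension count in Lemma~\ref{l:dim} is in the style of Ellingsrud--Lehn \cite{EL}, and the comparison of depth with fiber dimension in Proposition~\ref{p:taut} follows Haiman \cite[\S3.10]{Hai}.
Sempliner and Yang \cite{SY} have recently proved that the commuting scheme is normal; we work with its normalization and do not need their result.

\subsection*{Outline}
\begin{enumerate}
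\item[\S\ref{sec:prelim}]
We fix notation and state the known results on Hilbert schemes and commuting varieties that we need.
\item[\S\ref{sec:flags}]
We construct a diagram of stacks of flags of submodules (Proposition~\ref{p:diagram}) and compute two direct images along its maps (Propositions~\ref{p:push} and~\ref{p:taut}).
\item[\S\ref{sec:model}]
We build the complex and determine the ideal of $Y_k$ (Theorem~\ref{t:model}).
\item[\S\ref{sec:apps}]
We pass from $Y_k$ to families of sheaves (Theorem~\ref{t:family}), and then to pairs of matrices (Theorem~\ref{t:main}).
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}
The ground field is $\bC$.
We identify a pair of commuting $a\times a$ matrices with a $\bC[x,y]$-module structure on $\bC^a$.

\subsection{Hilbert schemes}
Let $H_k$ be the Hilbert scheme of $k$ points in $\bA^2$.
It is smooth and irreducible of dimension $2k$ \cite[Chapter~1]{Nak}.
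Let $\sT$ be the tautological bundle of algebras, with fiber $\sO_Z$ at $Z$.

\begin{theorem}[Brian\c con \cite{Bri}]\label{t:bri}
The subschemes of $\bA^2$ of length $m\geq1$ supported at a given point form a variety of dimension $m-1$.
\end{theorem}

Thus the subschemes of length $m\geq 1$ supported in a given finite set form a family of dimension at most $m-1$.
Also, the open set $H_k^\circ$ of subschemes with at least $k-1$ distinct points has complement of codimension at least $2$.
The universal family $\Spec\sT$ is Cohen--Macaulay, and its part over $H_k^\circ$ is nonsingular, so it is normal.

\begin{theorem}[Haiman \cite{Hai}]\label{t:hai}
Let $X_k\subseteq H_k\times(\bA^2)^k$ be the reduced closure of the set of $(Z,z_1,\dots,z_k)$ with the $z_i$ distinct and $Z=\{z_1,\dots,z_k\}$.
Then $X_k$ is Cohen--Macaulay, and hence finite and flat over $H_k$.
\end{theorem}

\subsection{Commuting varieties}
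The reduced variety $C_a\subseteq\gl_a^2$ of commuting pairs is irreducible of dimension $a^2+a$.
Let $\overline C_a$ be its normalization and put
\[
\Xi_a=[\overline C_a/\GL_a].
\]
At a cyclic module the differential of the commutator has rank $a^2-a$.
So $C_a$ is smooth there, and its tangent space is the kernel of this differential.
We identify $H_a$ with the open set of cyclic vectors in the tautological bundle $\sV$ on $\Xi_a$.
In particular $H_a\to\Xi_a$ is smooth, and $\sV$ pulls back to $\sT$.

The \textbf{isospectral commuting variety} is the closure in $C_a\times(\bA^2)^a$ of the set of $(A,B,z_1,\dots,z_a)$ such that the $z_i$ are distinct joint eigenvalues of $(A,B)$.
Let $\sR_a$ be the coordinate ring of its normalization.
It carries an action of $\GL_a\times\fS_a$, with $\sR_a^{\fS_a}=\bC[\overline C_a]$, and we regard it as a sheaf on $\Xi_a$.
We write $\varepsilon_a\subseteq\sR_a$ for the summand on which $\fS_a$ acts by the sign character.

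\begin{theorem}[{Ginzburg \cite[\S\S1.3--1.6]{Gin}}]\label{t:gin}
\leavevmode
\begin{enumerate}
\item The ring $\sR_a$ is Cohen--Macaulay. Hence so is $\overline C_a$.
\item Let $P\subseteq\GL_a$ be a Borel subgroup, with Lie algebra $\fp$ and nilradical $\fu$.
The derived global sections of the Koszul complex of the commutator $\fp^2\to\fu$ on $\GL_a\times^P\fp^2$ are concentrated in degree $0$, where they form the algebra $\sR_a$.
\end{enumerate}
\end{theorem}

\subsection{Derived stacks of flags}
Koszul complexes of commutators are not exact in general, so we use the language of derived stacks.
Every stack below is the quotient of a derived scheme by a linear algebraic group.
Fiber products and pullbacks are derived.
Base change and the projection formula then hold without flatness assumptions \cite[\S3]{BFN}.

Let $\alpha=(a_1,\dots,a_r)$ be a composition of $a$.
Let $P_\alpha\subseteq\GL_a$ be the block upper triangular subgroup with these block sizes, $\fp_\alpha$ its Lie algebra, and $\fu_\alpha$ the nilradical.
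Put $\fS_\alpha=\prod_i\fS_{a_i}$.
Define $\Fl_\alpha$ to be the quotient by $P_\alpha$ of the derived zero locus of the commutator $\fp_\alpha^2\to\fp_\alpha$.
It parametrizes modules with a flag of submodules of type $\alpha$.
Put
\[
\Coh_a=\Fl_{(a)},\qquad \Coh_\alpha=\prod_i\Coh_{a_i},\qquad \Xi_\alpha=\prod_i\Xi_{a_i}.
\]
There is an affine map $\Xi_\alpha\to\Coh_\alpha$, and taking diagonal blocks gives $q_\alpha\colon\Fl_\alpha\to\Coh_\alpha$.

If $\beta$ refines $\alpha$, write $\beta=(\beta_1,\dots,\beta_r)$ with $\beta_i$ a composition of $a_i$.
The inclusion $\fp_\beta\subseteq\fp_\alpha$ gives a proper map $\Fl_\beta\to\Fl_\alpha$.
Since $\fp_\beta$ is the preimage of $\prod_i\fp_{\beta_i}$ in $\fp_\alpha$, and likewise for the groups,
\begin{equation}\label{eq:segal}
\Fl_\beta=\Fl_\alpha\times_{\Coh_\alpha}\prod_i\Fl_{\beta_i}.
\end{equation}

\subsection{Cubes}\label{ss:cubes}
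A \textbf{cube} is a homotopy coherent diagram of complexes $(F_D)$, indexed by the subsets $D$ of a finite set, with maps $F_D\to F_{D'}$ for $D\subseteq D'$.
Its \textbf{total fiber} is the total complex in which $F_D$ is shifted by $[-|D|]$.
The total fiber is zero if, for some $b$, all the maps $F_D\to F_{D\cup\{b\}}$ are quasi-isomorphisms.

Taking partial sums identifies compositions of $j$ with subsets of $\{1,\dots,j-1\}$.
For a representation $M$ of $\fS_j$, the cube of inclusions among the $M^{\fS_\alpha}$ has total complex
\begin{equation}\label{eq:coxeter}
M^{\fS_j}\to\bigoplus_{0<a<j}M^{\fS_a\times\fS_{j-a}}\to\dots\to M .
\end{equation}
This is obtained by applying $\Hom_{\fS_j}(-,M)$ to the augmented chain complex of the Coxeter sphere.
So its only cohomology is the sign component of $M$, in degree $j-1$.

\section{Stacks defined by flags of submodules}\label{sec:flags}

\subsection{Normalized flag stacks}
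\begin{defn}
For a composition $\alpha$, the \textbf{normalized flag stack} is
\[
W_\alpha=\Fl_\alpha\times_{\Coh_\alpha}\Xi_\alpha.
\]
Explicitly, $W_\alpha$ is the quotient by $P_\alpha$ of the derived zero locus of the commutator
\begin{equation}\label{eq:explicit}
\prod_i\overline C_{a_i}\times\fu_\alpha^2\longrightarrow\fu_\alpha .
\end{equation}
\end{defn}

We have $W_{(a)}=\Xi_a$, while $W_{(1^a)}$ is the stack whose structure sheaf appears in Theorem~\ref{t:gin}(2).
By \eqref{eq:segal}, if $\beta$ refines $\alpha$ then
\begin{equation}\label{eq:W-over-Fl}
W_\beta=\Fl_\alpha\times_{\Coh_\alpha}\prod_iW_{\beta_i}.
\end{equation}

\begin{proposition}\label{p:push}
Let $\alpha$ be a composition of $a$.
The derived direct image of $\sO_{W_\alpha}$ on $\Coh_a$ is the algebra $\sR_a^{\fS_\alpha}$, placed in degree $0$.
\end{proposition}
\begin{proof}
For $\alpha=(1^a)$ this is Theorem~\ref{t:gin}(2).
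In particular the inclusion $\bC[\overline C_a]\subseteq\sR_a$ defines a map $W_{(1^a)}\to\Xi_a$ over $\Coh_a$.
Applying this to each block, \eqref{eq:W-over-Fl} gives
\[
W_{(1^a)}=W_\alpha\times_{\Xi_\alpha}\prod_iW_{(1^{a_i})}.
\]
By base change, the direct image of $\sO_{W_{(1^a)}}$ on $W_\alpha$ is the pullback of $\boxtimes_i\sR_{a_i}$.
The group $\fS_\alpha$ acts on this algebra, and the invariant summand is $\sO_{W_\alpha}$.
Pushing forward to $\Coh_a$, we see that the direct image of $\sO_{W_\alpha}$ is the invariant summand for an action of $\fS_\alpha$ on $\sR_a$ by $\bC[\gl_a^2]$-algebra automorphisms.
This action permutes the eigenvalues $z_i$ in the usual way.
Their coordinates and the matrix entries generate the fraction field of $\sR_a$, so it is the usual action.
\end{proof}

The definition of $W_\alpha$ does not come with maps that forget steps of the flag.
We show next that such maps exist and are unique, which makes them automatically compatible.

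\begin{proposition}\label{p:diagram}
If $\beta$ refines $\alpha$, then the space of maps $W_\beta\to W_\alpha$ over $\Fl_\alpha$ is contractible.
Consequently the $W_\alpha$ form a homotopy coherent diagram over the diagram of the $\Fl_\alpha$, and
\begin{equation}\label{eq:W-segal}
W_\beta=W_\alpha\times_{\Xi_\alpha}\prod_iW_{\beta_i}
\end{equation}
as diagrams indexed by the refinements $\beta$ of a fixed $\alpha$.
\end{proposition}
\begin{proof}
Let $f\colon W_\beta\to\Coh_\alpha$ be the natural map.
Since $\Xi_\alpha\to\Coh_\alpha$ is affine, the space in question is the space of maps of commutative algebras $\sO_{\Xi_\alpha}\to\rR f_*\sO$ on $\Coh_\alpha$.
By \eqref{eq:W-over-Fl} and Proposition~\ref{p:push},
\[
\rR f_*\sO=\rR q_{\alpha*}\sO\otimes\sR',\qquad \sR'=\boxtimes_i\,\sR_{a_i}^{\fS_{\beta_i}}.
\]
Complexes on $\Coh_\alpha$ decompose according to the characters of the center of $\prod_i\GL_{a_i}$.
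Both $\sO_{\Xi_\alpha}$ and $\sR'$ have weight zero, so we may replace $\rR q_{\alpha*}\sO$ by its weight zero part.

The complex $\rR q_{\alpha*}\sO$ is the Chevalley--Eilenberg complex of $\fu_\alpha$ with coefficients in the Koszul algebra defining $\Fl_\alpha$.
Ignoring the differential, it is free over the Koszul algebra defining $\Coh_\alpha$, on the space
\[
\textstyle\bigwedge\fu_\alpha^*\otimes\Sym(\fu_\alpha^*\oplus\fu_\alpha^*)\otimes\bigwedge\fu_\alpha^* .
\]
Some central cocharacter has only positive weights on $\fu_\alpha^*$.
Hence the weight zero part of $\rR q_{\alpha*}\sO$ is $\sO$.

We are left with the maps $\sO_{\Xi_\alpha}\to\sR'$.
Both algebras are concentrated in degree $0$, so these form a set, namely the equivariant homomorphisms over $\bC[\prod_iC_{a_i}]$.
The ring $\sR'$ is a normal domain containing $\bC[\prod_iC_{a_i}]$, so there is exactly one.
This proves the first claim.

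Now consider the $\infty$-category whose objects are pairs consisting of a composition $\alpha$ and a stack over $\Fl_\alpha$, with morphisms lying over refinements.
By the first claim, its full subcategory on the pairs $(\alpha,W_\alpha)$ is equivalent to the poset of compositions.
This gives the diagram and shows that it is unique, also after restriction to any subposet.
By \eqref{eq:W-over-Fl}, the right side of \eqref{eq:W-segal} is a diagram of the same kind, so \eqref{eq:W-segal} follows from uniqueness.
\end{proof}

The maps $W_\beta\to W_\alpha$ are proper.
They commute with the maps from $W_{(1^a)}$, so under Proposition~\ref{p:push} they induce the inclusions $\sR_a^{\fS_\alpha}\subseteq\sR_a^{\fS_\beta}$.

\subsection{The tautological quotient line}
For a module $M$ and a point $z\in\bA^2$, put $g(M,z)=\dim M/\fm_zM$.
A module of finite length is cyclic if and only if $g(M,z)\leq1$ for all $z$.

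\begin{lemma}\label{l:dim}
The stack of pairs $(M,z)$ with $M$ of length $a$ and $g(M,z)=\sigma$ has dimension at most $a+2-\sigma(\sigma+3)/2$.
\end{lemma}
\begin{proof}
We use induction on $a$.
The case $\sigma=0$ holds because $\dim C_a=a^2+a$.
For $\sigma\geq1$, send $(M,z)$ to $(M',z)$, where $M'=\fm_zM$ has length $a-\sigma$.
Put $\tau=g(M',z)$.
The fiber is open in the stack of extensions of a module isomorphic to $\bC_z^{\sigma}$ by $M'$.
Since $\chi(\bC_z,M')=0$ and $\Ext^2(\bC_z,M')\cong M'/\fm_zM'$, that stack has dimension
\[
\sigma\bigl(\dim\Ext^1(\bC_z,M')-\dim\Hom(\bC_z,M')\bigr)-\sigma^2=\sigma\tau-\sigma^2 .
\]
So the stratum with a given $\tau$ has dimension at most
\[
a-\sigma+2-\frac{\tau(\tau+3)}2+\sigma\tau-\sigma^2
=a+2-\frac{\sigma(\sigma+3)}2-\frac{(\sigma-\tau)(\sigma-\tau-1)}2-\tau .
\]
The last two terms are nonpositive.
\end{proof}

\begin{proposition}\label{p:taut}
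Let $a\geq2$, let $p\colon W_{(a-1,1)}\to\Xi_a$ be the forgetful map, and let $\sL$ be the tautological quotient line bundle of $p^*\sV$.
The natural map $\sV\to\rR p_*\sL$ is an isomorphism.
\end{proposition}
\begin{proof}
Over the cyclic modules we may check this after pulling back to $H_a$.
There the cyclic vector trivializes $\sL$.
By Proposition~\ref{p:push}, the map becomes the inclusion of $\sT$ in the pullback of $\sR_a^{\fS_{a-1}}$, which is the normalization of $\sT$.
This is an isomorphism because $\Spec\sT$ is normal.

Now pull back to $\overline C_a$, and suppose that the cone $F$ of the map is nonzero.
After passing to an open subset, we may assume that the support $\Gamma$ of $F$ is irreducible and that $\sigma=\max_zg(M,z)$ is constant for $M\in\Gamma$.
By the previous paragraph, $\sigma\geq2$.
By Lemma~\ref{l:dim}, the codimension $c$ of $\Gamma$ satisfies
\[
c\geq\sigma(\sigma+3)/2-2\geq2\sigma-1 .
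\]
The fiber of $p$ over $M\in\Gamma$ is finite over the set of submodules of $M$ of colength one, so it has dimension at most $\sigma-1$.
Therefore $\sH^i(F)=0$ for $i\geq\sigma$.

On the other hand, by \eqref{eq:explicit} and Theorem~\ref{t:gin}(1), the source of $p$ is the derived zero locus of a section of a bundle of rank $a-1$ on the Cohen--Macaulay variety
\[
\GL_a\times^{P_{(a-1,1)}}\bigl(\overline C_{a-1}\times\bA^2\times\fu_{(a-1,1)}^2\bigr),
\]
which has dimension $(a^2+a)+(a-1)$.
The Koszul complex shows that the local cohomology sheaves of $\sL$ along $p^{-1}(\Gamma)$ vanish in degrees less than
\[
a^2+a-\dim p^{-1}(\Gamma)\geq c-(\sigma-1)\geq\sigma .
\]
Hence $\sH^i_\Gamma(\rR p_*\sL)=0$ for $i<\sigma$.
Since $\overline C_a$ is Cohen--Macaulay and $c-1\geq\sigma$, we also have $\sH^i_\Gamma(\sV[1])=0$ for $i<\sigma$.
As $F$ is supported on $\Gamma$, we get $\sH^i(F)=\sH^i_\Gamma(F)=0$ for $i<\sigma$.
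So $F=0$, a contradiction.
\end{proof}

\subsection{Nested Hilbert schemes}
For $0<j<k$ put
\[
N_j=W_{(j,k-j)}\times_{\Xi_k}H_k,
\]
and put $N_k=H_k$.
Let $p_j\colon N_j\to H_k$ be the projection.
On $N_j$ there is a tautological sequence $0\to\sU_j\to p_j^*\sT\to\sQ_j\to0$, where $\sU_j$ has rank $j$.

\begin{lemma}\label{l:nested}
For $1\leq j\leq k$, the map $N_j\to\Xi_j$ is smooth, and $N_j$ is an ordinary irreducible normal variety.
The map $p_j$ is surjective and its fibers have dimension at most $k-j$.
\end{lemma}
\begin{proof}
The case $j=k$ is clear, so let $m=k-j\geq1$.
Write
\[
A=\begin{bmatrix}A_1&A_{12}\\0&A_2\end{bmatrix},\qquad
B=\begin{bmatrix}B_1&B_{12}\\0&B_2\end{bmatrix}
\]
with respect to $\bC^k=V_1\oplus V_2$.
The map \eqref{eq:explicit} is
\[
\mu=A_1B_{12}+A_{12}B_2-B_1A_{12}-B_{12}A_2\in\Hom(V_2,V_1).
\]
Consider a zero of $\mu$ at which the module $\bC^k$ is cyclic.
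Its quotient $V_2$ is cyclic too, so $\overline C_m$ is smooth at $(A_2,B_2)$.
For smoothness over $\Xi_j$, it suffices to show that $d\mu$ is surjective when $(A_1,B_1)$ is held fixed.

Let $f\colon V_1\to V_2$ annihilate the image of $d\mu$ under the trace pairing.
Varying $A_{12}$ and $B_{12}$ gives $fA_1=A_2f$ and $fB_1=B_2f$.
The tangent space to $C_m$ is the kernel of the differential of the commutator.
So varying $(A_2,B_2)$ gives $h\in\End(V_2)$ with
\[
fA_{12}+hA_2=A_2h,\qquad fB_{12}+hB_2=B_2h .
\]
These four equations say that $(f,h)\colon\bC^k\to V_2$ is a homomorphism of modules.
Write $\bC^k=\bC[x,y]/J$ and $V_2=\bC[x,y]/J'$, so that $V_1=J'/J$.
Every homomorphism $\bC[x,y]/J\to\bC[x,y]/J'$ kills $J'/J$.
Thus $f=0$, which proves smoothness.

It follows that $N_j$ is an ordinary normal scheme.
By Proposition~\ref{p:push}, $p_{j*}\sO$ is the pullback of $\sR_k^{\fS_j\times\fS_m}$ to $H_k$, which is a sheaf of domains.
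So $p_j$ is surjective and $N_j$ is connected, hence irreducible.
Finally, the fiber over $Z$ is finite over the set of subschemes of $Z$ of length $m$, and Theorem~\ref{t:bri} bounds its dimension.
\end{proof}

We also write $\varepsilon_j$ for the pullback of $\varepsilon_j$ to $N_j$.
By the lemma, it is a torsion-free sheaf concentrated in degree $0$.

\section{Equations over the Hilbert scheme}\label{sec:model}
Fix $k\geq1$ and a finite-dimensional vector space $E$.
Put
\[
\sS=\Sym(\sT\otimes E),\qquad \bV_k=\Spec_{H_k}\sS .
\]
A point of the smooth variety $\bV_k$ is a pair $(Z,u)$, where $u$ is a linear map from $E$ to the $\sO_Z$-module $\omega_Z=\Hom_\bC(\sO_Z,\bC)$.
The modules $\omega_Z/\sO_Z\,u(E)$ are the fibers of a sheaf
\[
\sM_k=\coker\bigl(\sT\otimes E\otimes\sS(-1)\to\sT^*\otimes\sS\bigr).
\]
Its Fitting ideal $\sF=\Fitt_0(\sM_k)$ is locally generated by the elements
\begin{equation}\label{eq:minors}
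\det\bigl(b_it_l\otimes e_i\bigr)_{1\leq i,l\leq k}\in\sS_k,\qquad b_i\in\sT,\ e_i\in E,
\end{equation}
where $t_1,\dots,t_k$ is a local basis of $\sT$.

Let $Y_k\subseteq\bV_k$ be the support of $\sM_k$, with its reduced structure, and let $\sI$ be its ideal.
The maximal submodules of $\omega_Z$ are the $\omega_{Z'}$ with $Z'\subseteq Z$ of length $k-1$.
So $Y_k$ is the image of the vector bundle $\Spec\Sym(\sQ_1\otimes E)$ over the variety $N_1$, and
\begin{equation}\label{eq:ideal}
\sI=\ker\bigl(\sS\to p_{1*}\Sym(\sQ_1\otimes E)\bigr).
\end{equation}
This section is devoted to the following result.

\begin{theorem}\label{t:model}
We have $\sI=\sF$, and $Y_k$ is seminormal.
\end{theorem}

\subsection{Construction of the complex}
For $D\subseteq\{1,\dots,k\}$, let $\alpha(D)$ be the composition of $k$ whose proper partial sums are the elements of $D\setminus\{k\}$.
Let
\[
\pi_D\colon H_D=W_{\alpha(D)}\times_{\Xi_k}H_k\to H_k
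\]
be the projection.
Thus $H_{\{j\}}=N_j$.
By Proposition~\ref{p:diagram}, the $H_D$ form a coherent diagram, lying over the diagram of classifying stacks of the groups $P_{\alpha(D)}$.

A \textbf{coefficient system} $F$ consists of representations $F_D$ of $P_{\alpha(D)}$ together with compatible $P_{\alpha(D')}$-equivariant maps $F_D\to F_{D'}$ for $D\subseteq D'$.
Each $F_D$ defines a bundle on $H_D$, and the complexes $\rR\pi_{D*}F_D$ form a cube.
We write $\bK_k(F)$ for its total fiber.
The functor $\bK_k$ sends short exact sequences to exact triangles.

With the convention $\max\varnothing=0$, there is an exact sequence of coefficient systems
\begin{equation}\label{eq:UVQ}
0\to U\to V\to Q\to0,\qquad U_D=\bC^{\max D},\quad V_D=\bC^k .
\end{equation}
Our complex is
\[
\bK=\bK_k(\Sym(Q\otimes E)).
\]
It is a complex of graded $\sS$-modules, and we write $\bK(d)$ for its component of internal degree $d$.

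\begin{proposition}\label{p:filtration}
The complex $\bK$ has a filtration with graded pieces $\sG_j[-j]$ for $0\leq j\leq k$, where
\[
\sG_0=\sS,\qquad \sG_j=\rR p_{j*}\bigl(\varepsilon_j\otimes\Sym(\sQ_j\otimes E)\bigr)\quad(j\geq1).
\]
In particular $\sH^i(\bK)=0$ for $i<0$, and $\sH^0(\bK)=\sI$.
\end{proposition}
\begin{proof}
Filter the cube by $j=\max D$.
The piece $j=0$ is $\sS$.
For $j\geq1$, the sets $D$ with maximum $j$ correspond to the compositions $\gamma$ of $j$, and \eqref{eq:W-segal} gives $H_D=N_j\times_{\Xi_j}W_\gamma$.
On all of these the coefficient bundle is the pullback of $\Sym(\sQ_j\otimes E)$.
By Proposition~\ref{p:push} and base change, the direct images of the $\sO_{H_D}$ on $N_j$ form the pullback of the cube $(\sR_j^{\fS_\gamma})$.
By \eqref{eq:coxeter}, its total fiber is $\varepsilon_j[1-j]$.
The element $j\in D$ contributes one more shift, so the graded piece is $\sG_j[-j]$.

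Each $\sG_j$ is the derived direct image of a sheaf, so it has no cohomology in negative degrees.
The connecting map $\sG_0\to\sG_1$ is restriction.
The last claim now follows from \eqref{eq:ideal}.
\end{proof}

\subsection{Vanishing in low degrees}
\begin{proposition}\label{p:low}
If $0\leq d<k$, then $\bK_k(Q^{\otimes d})=0$.
Consequently $\bK(d)=0$ for $d<k$.
\end{proposition}
\begin{proof}
The second claim follows from the first, because $\Sym^d(Q\otimes E)$ is a direct summand of $Q^{\otimes d}\otimes E^{\otimes d}$.
We prove the first claim by induction on $d$, for all $k$ at once.

For $d=0$, adding $k$ to $D$ changes neither $H_D$ nor the coefficients.
So the total fiber is zero.

Let $d\geq1$ and $F=Q^{\otimes(d-1)}$.
By induction, $\bK_k(V\otimes F)=\sT\otimes\bK_k(F)=0$.
In view of \eqref{eq:UVQ}, it remains to show that $\bK_k(U\otimes F)=0$.
Filter $U$ by the subsystems
\[
U^{(b)}_D=\bC^{\max(D\cap\{1,\dots,b\})},\qquad 0\leq b\leq k .
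\]
The quotient $G^{(b)}=U^{(b)}/U^{(b-1)}$ is given by
\[
G^{(b)}_D=\begin{cases}\bC^b/\bC^{b'}&b\in D,\\0&b\notin D,\end{cases}
\qquad b'=\max(D\cap\{1,\dots,b-1\}).
\]
We show that $\bK_k(G^{(b)}\otimes F)=0$ for each $b$.

Suppose first that $b\geq2$.
We claim that adding $b-1$ to $D$ always induces an isomorphism.
If $b\notin D$, both terms vanish.
If $b\in D$ and $b-1\notin D$, put $a=b-b'\geq2$.
By \eqref{eq:W-segal}, the map $H_{D\cup\{b-1\}}\to H_D$ is a base change of $W_{(a-1,1)}\to\Xi_a$.
The map on $G^{(b)}$ is the corresponding base change of $p^*\sV\to\sL$.
The factor $F$ does not change, since $\max D\geq b$.
So the claim follows from Proposition~\ref{p:taut} and the projection formula, and the total fiber is zero.

Now let $b=1$, and note that $k\geq2$.
Only the sets $D$ containing $1$ contribute.
Let $q\colon N_1\to H_{k-1}$ be the map defined by the cyclic module $\sQ_1$.
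By \eqref{eq:W-segal} with $\alpha=(1,k-1)$, the $H_D$ with $1\in D$ form the pullback along $q$ of the diagram for $H_{k-1}$.
Under this identification $Q$ is the pullback of the system $Q$ for $H_{k-1}$, and $G^{(1)}$ is the pullback of $\sU_1$.
Hence
\[
\bK_k(G^{(1)}\otimes F)=\rR p_{1*}\bigl(\sU_1\otimes q^*\bK_{k-1}(Q^{\otimes(d-1)})\bigr)[-1].
\]
This is zero by induction, since $d-1<k-1$.
\end{proof}

\subsection{Degrees of the generators}
\begin{proposition}\label{p:generation}
The complex $\bK$ is quasi-isomorphic to $\sI$, and $\sI$ is generated in degree $k$.
\end{proposition}
\begin{proof}
Put $\overline\bK=\bK\otimes^{\mathrm L}_\sS\sO_{H_k}$.
As a module over $p_j^*\sS$, the sheaf $\Sym(\sQ_j\otimes E)$ is resolved by the Koszul complex on $\sU_j\otimes E$.
So for $j\geq1$, the component of internal degree $d$ of $\sG_j[-j]\otimes^{\mathrm L}_\sS\sO_{H_k}$ is
\[
\textstyle\rR p_{j*}\bigl(\varepsilon_j\otimes\bigwedge^d(\sU_j\otimes E)\bigr)[d-j].
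\]
By Lemma~\ref{l:nested}, its cohomology lies in degrees at most $(k-j)+j-d=k-d$.
The piece $\sG_0$ contributes only $\sO_{H_k}$, with $d=0$.
Therefore
\[
\sH^i(\overline\bK(d))=0\qquad\text{for } i>k-d .
\]
The Koszul resolution of $\sO_{H_k}$ over $\sS$ builds $\overline\bK(d)$ from the $\bK(d')$ with $d'\leq d$.
So Proposition~\ref{p:low} gives $\overline\bK(d)=0$ for $d<k$.
We conclude that $\overline\bK$ has no cohomology in positive degrees, and that $\sH^0(\overline\bK)$ is concentrated in internal degree $k$.

The complex $\bK$ is bounded and nonnegatively graded.
If $\sH^i(\bK)$ is its highest nonzero cohomology sheaf, then $\sH^i(\overline\bK)=\sH^i(\bK)\otimes_\sS\sO_{H_k}$, which is nonzero by the graded Nakayama lemma.
So $\bK$ has no cohomology in positive degrees, and Proposition~\ref{p:filtration} gives $\bK\simeq\sI$.
Finally, $\sI\otimes_\sS\sO_{H_k}=\sH^0(\overline\bK)$ is concentrated in degree $k$.
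\end{proof}

\subsection{Defining equations}
\begin{lemma}\label{l:degree-k}
The ideals $\sI$ and $\sF$ agree in degree $k$.
\end{lemma}
\begin{proof}
Let $\sJ$ be the kernel of $\sT^{\otimes k}\to p_{1*}\sQ_1^{\otimes k}$.
By \eqref{eq:ideal}, the component $\sI_k$ is the image of $\sJ\otimes E^{\otimes k}$ in $\sS_k$.
The fiber of $\sT^{\otimes k}$ at $Z$ is the ring of functions on $Z^k$.
Since $p_{1*}\sQ_1^{\otimes k}$ is torsion-free, $\sJ$ consists of the sections that, for every reduced $Z$, vanish at all tuples with a repeated entry.

Work locally on $H_k$ and put
\[
\delta=\sum_{w\in\fS_k}\operatorname{sgn}(w)\,t_{w(1)}\otimes\dots\otimes t_{w(k)}\in\sJ .
\]
The image of $(b_1\otimes\dots\otimes b_k)\delta\otimes(e_1\otimes\dots\otimes e_k)$ in $\sS_k$ is the determinant \eqref{eq:minors}.
So it suffices to prove that $\delta\sT^{\otimes k}=\sJ$.

The algebra $\sT^{\otimes k}$ is reduced, being flat over $H_k$ and generically reduced.
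For reduced $Z$, the function $\delta$ is nonzero exactly at the tuples with distinct entries.
Hence the annihilator of $\delta$ is the ideal of $X_k$, and $\delta\sT^{\otimes k}\cong\sO_{X_k}$ is locally free by Theorem~\ref{t:hai}.
As $\sJ$ is torsion-free, we only need to check equality over $H_k^\circ$.

\'Etale locally on $H_k^\circ$ we have $\sT=\sT'\times\sO^{k-2}$, where $\sT'$ has a basis $1,t$; the case $k=1$ is trivial.
This splits $\sT^{\otimes k}$ into a product of algebras.
On a factor that contains no tuples with distinct entries, $\sJ$ is zero.
Every other factor is $\sT'\otimes\sT'$.
There $\sJ$ is the kernel of multiplication to $\sT'$, and $\delta$ is a unit times its generator $t\otimes1-1\otimes t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:model}]
By Proposition~\ref{p:generation} and \eqref{eq:minors}, both ideals are generated in degree $k$.
So Lemma~\ref{l:degree-k} gives $\sI=\sF$.

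The variety $Y_1$ is smooth, so let $k\geq2$.
Since $\sH^1(\bK)=0$, the spectral sequence of Proposition~\ref{p:filtration} shows that
\[
\sS\to\sH^0(\sG_1)\xrightarrow{\ \partial\ }\sH^0(\sG_2)
\]
is exact.
Here $\partial$ is pullback to $H_{\{1,2\}}$ followed by the projection $\sR_2\to\varepsilon_2$.
Over a reduced $Z$, a section of $\sH^0(\sG_1)$ is a family $(f_z)_{z\in Z}$ of functions on the subspaces $\Hom(E,\omega_{Z\setminus z})$.
Up to a scalar, $\partial$ sends it to the differences $f_z-f_{z'}$ on the pairwise intersections.

A function on the seminormalization of $Y_k$ pulls back to a section $f$ of $\sH^0(\sG_1)$ that is constant on the fibers over $Y_k$.
Then $\partial f$ vanishes over the reduced subschemes.
Since $\sH^0(\sG_2)$ is torsion-free over $H_k$, we get $\partial f=0$.
So $f$ comes from $\sS$, and $Y_k$ is seminormal.
\end{proof}

\section{Common eigenvector varieties}\label{sec:apps}

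\subsection{Families of torsion-free sheaves}
Let $X$ be a smooth surface and $\Lambda$ a smooth variety.
Let $\sE$ be a coherent sheaf on $\Lambda\times X$, flat over $\Lambda$, whose fibers $\sE_\lambda$ are torsion-free of rank $r\geq1$.
Locally $\sE$ is the cokernel of a matrix $\varphi$ that is injective on each fiber, and $\sM=\sExt^1(\sE,\sO)$ is the cokernel of $\varphi^\intercal$.
We assume that the support of $\sM$ is finite over $\Lambda$, and we regard $\sM$ as a coherent sheaf on $\Lambda$.
It is supported on the set of $\lambda$ such that $\sE_\lambda$ is not locally free.

We call the family \textbf{locally complete} if the Kodaira--Spencer map
\[
T_\lambda\Lambda\to\rH^0(X,\sExt^1(\sE_\lambda,\sE_\lambda))
\]
is surjective for every $\lambda$.
In terms of a local presentation, $\sExt^1(\sE_\lambda,\sE_\lambda)$ consists of the matrices of the same size as $\varphi_\lambda$, modulo those of the form $g\varphi_\lambda+\varphi_\lambda h$.
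The map is given by differentiating $\varphi$.

\begin{theorem}\label{t:family}
If the family is locally complete, then the subscheme of $\Lambda$ defined by $\Fitt_0(\sM)$ is reduced and seminormal.
\end{theorem}
\begin{proof}
Fix a point $\lambda$ of this subscheme and put $R=\widehat\sO_{\Lambda,\lambda}$.
Let $O$ be the product of the completed local rings of $X$ at the points where $\sE_\lambda$ is not locally free.
We identify $O$ with the completion of $\bC[x,y]$ at a finite set of points.
For a complete local ring $R'$, write $O_{R'}=O\,\widehat\otimes\,R'$.

Each factor of $O$ is a regular local ring of dimension two.
So by Bourbaki's theorem \cite[VII, \S4, no.~9]{Bou}, there is an exact sequence
\[
0\to O^{r-1}\to\sE_\lambda\otimes O\to J\to0,
\]
where $J\subseteq O$ is an ideal of finite colength $k\geq1$.
Choose a resolution $0\to O^a\xrightarrow{\psi}O^{a+1}\to J\to0$.
Then $\sE_\lambda\otimes O$ is presented by an $(a+r)\times a$ matrix $\varphi_\lambda$ whose first $a+1$ rows form $\psi$.
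By flatness, $\varphi_\lambda$ lifts to a presentation $\varphi$ of $\sE\otimes O_R$.
Since the support of $\sM$ is finite over $\Lambda$, we have $\sM\otimes R=\coker\varphi^\intercal$.

Put $E=\bC^{r-1}$.
Every lift $\varphi'$ of $\varphi_\lambda$ to a ring $O_{R'}$ determines an $R'$-point of $\bV_k$, as follows.
Let $\psi'$ consist of the first $a+1$ rows of $\varphi'$.
By the Hilbert--Burch theorem, the maximal minors of $\psi'$ define a subscheme $Z'\subseteq\bA^2_{R'}$ that is finite and flat of degree $k$.
Duality gives
\[
\coker(\psi')^\intercal=\Ext^2_{O_{R'}}(\sO_{Z'},O_{R'})=\Hom_{R'}(\sO_{Z'},R').
\]
The remaining $r-1$ rows of $\varphi'$ define a map $u'$ from $E$ to this module.
The pullback of $\sM_k$ along the point $(Z',u')$ is $\coker(\varphi')^\intercal$.

Let $(Z,u)$ be the point defined by $\varphi_\lambda$.
Taking $R'$ to be the dual numbers, we obtain a linear map
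\[
\theta\colon\Hom_O(O^a,O^{a+r})\to T_{(Z,u)}\bV_k .
\]
This map is surjective.
Indeed, given a first order deformation $(Z',u')$, the resolution of $J$ lifts to a resolution of the ideal of $Z'$.
That ideal is generated by the maximal minors of the lifted matrix $\psi'$, and $u'$ lifts to $r-1$ further rows.

By local completeness, the source of $\theta$ is spanned by the derivatives of $\varphi$ along $T_\lambda\Lambda$ and the matrices $g\varphi_\lambda+\varphi_\lambda h$.
The target of $\theta$ is finite-dimensional, so it is spanned by the images of these derivatives and of finitely many matrices $g_i\varphi_\lambda+\varphi_\lambda h_i$, say for $1\leq i\leq l$.
Put
\[
R'=R[[\tau_1,\dots,\tau_l]],\qquad
\varphi'=\Bigl(1+\sum_i\tau_ig_i\Bigr)\,\varphi\,\Bigl(1+\sum_i\tau_ih_i\Bigr).
\]
The resulting map $\Spec R'\to\bV_k$ is surjective on tangent spaces.
Both sides are regular, so $R'$ is a power series ring over $\widehat\sO_{\bV_k,(Z,u)}$.
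Moreover $\coker(\varphi')^\intercal\cong\sM\otimes R'$, and Fitting ideals commute with base change.
By Theorem~\ref{t:model}, the ring
\[
\bigl(R/\Fitt_0(\sM)R\bigr)[[\tau_1,\dots,\tau_l]]
\]
is therefore a power series ring over $\widehat\sO_{Y_k,(Z,u)}$.
Reducedness and seminormality ascend along regular maps of excellent rings and descend along faithfully flat maps \cite{GT}.
Since $Y_k$ is reduced and seminormal, the theorem follows.
\end{proof}

\subsection{Shemesh's equations}
\begin{theorem}\label{t:main}
For $n\geq2$, the $n\times n$ minors of $\Sigma(A,B)$ generate the prime ideal of $\CE(n)$, and $\CE(n)$ is seminormal.
\end{theorem}
\begin{proof}
Let $\Lambda=\gl_n^2$, with coordinate ring $S$, and let $\sE$ be the cokernel of the $2n\times n$ matrix
\[
\varphi=\begin{bmatrix}A-x\\B-y\end{bmatrix}
\]
on $\Lambda\times\bA^2$.
For fixed $(A,B)$, this matrix drops rank exactly at the joint eigenvalues of the common eigenvectors, which form a finite set.
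So $\sE$ is a flat family of torsion-free sheaves.
The module $\sM$ is the quotient of the module of row vectors $S[x,y]^n$ by the rows of $\varphi$.
The map $S^n\to\sM$ carries right multiplication by $A$ and $B$ to multiplication by $x$ and $y$.
Hence it is surjective, and $\sM$ is finite over $S$ with support $\CE(n)$.

The family is locally complete.
Indeed, constant row vectors span $\sM_\lambda$, so every $2n\times n$ polynomial matrix is the sum of a constant matrix and a matrix $g\varphi_\lambda$.
The constant matrices are exactly the derivatives of $\varphi$ along $T_\lambda\Lambda$.

Next we compute $\Fitt_0(\sM)$.
Let $L\subseteq S^n$ be the submodule generated by the rows of $\Sigma(A,B)$.
By the Cayley--Hamilton theorem, $L$ contains the rows of $[A^i,B^j]$ for all $i,j\geq0$.
The identities
\[
[A^i,B^j]A=[A^{i+1},B^j]-A^i[A,B^j],\qquad
[A^i,B^j]B=[A^i,B^{j+1}]-B^j[A^i,B]
\]
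show that $L$ is stable under right multiplication by $A$ and $B$.
These two operators commute on $S^n/L$, so $S^n/L$ is an $S[x,y]$-module and we obtain a map $\sM\to S^n/L$.
Conversely, $S^n\to\sM$ kills $L$, because $x$ and $y$ commute.
The two maps are mutually inverse.
Thus $\Sigma(A,B)$ presents $\sM$ over $S$, and its $n\times n$ minors generate $\Fitt_0(\sM)$.

By Theorem~\ref{t:family}, this ideal is radical and $\CE(n)$ is seminormal.
The ideal is prime because $\CE(n)$ is the image of a vector bundle over $\bP^{n-1}$.
\end{proof}

\subsection{Framed sheaves}
Let $\mathbf M(r,n)$ be the moduli space of torsion-free sheaves on $\bP^2$ of rank $r$ and second Chern class $n$, with a trivialization on the line at infinity.
It is the smooth variety of $\GL_n$-orbits of tuples
\[
(A,B,i,j)\in\gl_n^2\times\Hom(\bC^r,\bC^n)\times\Hom(\bC^n,\bC^r)
\]
such that $[A,B]+ij=0$ and the image of $i$ generates $\bC^n$ under $A$ and $B$ \cite[Chapter~2]{Nak}.
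The locally free sheaves form the moduli space of framed instantons.

\begin{corollary}\label{c:adhm}
The ideal sheaf of the reduced locus of non-locally free sheaves in $\mathbf M(r,n)$ is generated by the $n\times n$ minors of the matrix obtained by stacking the blocks $jA^aB^b$ for $0\leq a,b\leq n-1$.
This locus is seminormal.
\end{corollary}
\begin{proof}
On $\bA^2$, the universal sheaf $\sE$ is the cohomology of a monad whose first map has blocks $A-x$, $B-y$, and $j$.
So $\sM$ is the module of row vectors modulo the rows of these three blocks.
Using $[A,B]=-ij$ to reorder words in $A$ and $B$, and then the Cayley--Hamilton theorem, we see that the rows of the $jA^aB^b$ span a submodule that is stable under $A$ and $B$ and contains the rows of $[A,B]$.
As in the proof of Theorem~\ref{t:main}, the stacked matrix therefore presents $\sM$ over $\mathbf M(r,n)$.

It remains to check local completeness.
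The tangent space at $\lambda$ is $\Ext^1(\sE_\lambda,\sE_\lambda(-1))$.
By the local-to-global spectral sequence, the cokernel of the Kodaira--Spencer map embeds in $\rH^2(\bP^2,\mathscr{A}(-1))$, where $\mathscr{A}$ is the sheaf of endomorphisms of $\sE_\lambda$.
Since $\mathscr{A}$ is trivial on the line at infinity, the maps $\rH^2(\mathscr{A}(t-1))\to\rH^2(\mathscr{A}(t))$ are injective for $t\geq0$.
So $\rH^2(\mathscr{A}(-1))=0$ by Serre vanishing, and Theorem~\ref{t:family} applies.
\end{proof}

\begin{remark}
We do not determine a minimal set of generators among the minors in Theorem~\ref{t:main}, and we make no claim about three or more matrices.
Our proof depends on Theorems~\ref{t:bri}, \ref{t:hai}, and~\ref{t:gin}, all of which concern the plane.
Ercan \cite{Erc} has shown that the analogue of Theorem~\ref{t:hai} fails in every higher dimension.
\end{remark}

\end{document}
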